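\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rr}{{\mathbf R}}
\newcommand{\pp}{{\mathbf P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cT}{{\mathcal T}}
\begin{document}

\title{Lengths and faces in the binary Waring blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge 4$ be even. By Carath\'eodory's Theorem, a sum of $m$-th powers of
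real binary forms of degree $u$ can be written with at most $mu+1$ terms. We
prove that this bound is asymptotically sharp as $u\to\infty$. We also show that
the summands can always be taken real-rooted and pairwise weakly interlacing, and
we describe the faces of the cone of such sums in every degree.
\end{abstract}
\maketitle

\section{Introduction and Overview}

Write $F_d$ for the space of real binary forms $p(x,y)$ of degree $d$. Setting
$y=1$ identifies it with the polynomials of degree at most $d$. Fix an even
integer $m=2v\ge4$, and let
\begin{equation}
W_u:=\biggl\{p\in F_{mu}: p=\sum_{j=1}^N h_j^m,\ h_j\in F_u\biggr\}.
\end{equation}
This is Reznick's Waring blender $W_{2,(u,2v)}$. It is a closed convex cone which
spans $F_{mu}$ and is preserved by linear changes of variable
\cite[Prop.2.2, Thm.3.6]{Re}. The {\it length} of $p\in W_u$ is the least
possible $N$, and the {\it Pythagoras number} $P_m(u)$ is the largest length in
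$W_u$. Carath\'eodory's Theorem gives
\begin{equation}\label{E:cara}
P_m(u)\le \dim F_{mu}=mu+1.
\end{equation}

There were reasons to expect a much smaller answer. Every psd binary form is a
sum of two squares, and every sum of 4th powers in $\rr(x)$ is a sum of six
\cite{CLPR}. Choi, Dai, Lam and Reznick \cite[Problem 8]{CDLR} asked in 1982 how
many higher even powers are needed for polynomials, and Conjecture 7.1 of
\cite{Re} would have implied $P_4(u)\le 6$. Kowalczyk and Vill \cite{KV}
disproved that conjecture, found the faces of $W_2$ for $m=4$, and showed that
$P_4(2)\in\{3,4\}$. Very recently, Kowalczyk \cite{K} proved that $P_m(u)$ is
unbounded. His example of length $N$ has $u$ of the order of $N!$, which gives a
lower bound of the order of $\log u/\log\log u$. He asks for the true rate of
growth \cite[Problem 5.1]{K}. We determine it over $\rr$, including the constant.

\begin{theorem}\label{T:main}
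For every even $m\ge4$,
\[
\lim_{u\to\infty}\frac{P_m(u)}{mu+1}=1.
\]
\end{theorem}

By contrast, over the complex numbers $m$ summands always suffice \cite{BS}. Our
proof does not provide an explicit error term.

The long forms in Theorem \ref{T:main} lie on polyhedral faces of $W_u$ of
almost full dimension, and our second result explains why polyhedral faces occur.
A form is {\it real-rooted} if it is a product of real linear forms. Two forms in
$F_u$ {\it strictly interlace} if each has $u$ distinct zeros on the circle
$\rr\pp^1$ and these zeros alternate. They {\it weakly interlace} if all their
non-zero real linear combinations are real-rooted. By counting sign changes,
strict interlacing implies weak interlacing.

\begin{theorem}\label{T:faces}
\

\noindent (i) Every face of $W_u$ is either $g^mW_{u-d}$ or the cone generated by
finitely many forms $(gh_j)^m$. Here $g\in F_d$ is real-rooted, and the
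$h_j\in F_{u-d}$ are real-rooted and pairwise strictly interlacing.

\noindent (ii) The extremal elements of $W_u$ are the $h^m$ with $h$ real-rooted.

\noindent (iii) Every $p\in W_u$ is a sum of $m$-th powers of real-rooted forms
which pairwise weakly interlace.
\end{theorem}

Part (iii) extends to higher powers the Hermite--Biehler representation of a
positive form as $f^2+g^2$ with $f$ and $g$ interlacing.

The paper is arranged as follows. Section two describes the zeros of an element
of the dual cone (Theorem \ref{T:zeros}) and proves Theorem \ref{T:faces}. In
section three, we glue dual elements together by placing small copies of some of
them at points of the line (Lemma \ref{L:limit}, Prop.~\ref{P:glue}). Section
four attaches a number $r(L)$ to a functional $L$ on $F_{mk}$, which counts
independent jumps in a one-parameter minimization problem. We show that each $k$
further degrees then increase the dimension of a face by $r(L)$
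(Prop.~\ref{P:copies}). Section five goes the other way: from a large face it
builds a functional with a better ratio $r(L)/k$ (Prop.~\ref{P:corners}). In
section six, these two steps force the supremum of this ratio to be $m$.

Some of the ideas have familiar relatives. For positive measures, interlacing of
$L^p$-extremal polynomials is a classical subject; see \cite{PZ}. Our functionals
are signed measures, and we order their minimizers in the spirit of Aubry--Mather
theory. The gluing is a degeneration of the line to a nodal curve, as in Viro's
patchworking. The choice of coefficients in Lemma \ref{L:concat} is the greedy
construction from the theory of submodular functions.

\section{$W_u^*$: zeros and interlacing}

Let $u\ge1$. The dual cone $W_u^*$ consists of the linear functionals $L$ on
$F_{mu}$ with $L(h^m)\ge0$ for all $h\in F_u$. (These are also known as psd
Hankel tensors; see \cite{CQ}.) A {\it zero} of $L$ is a form $0\ne h\in F_u$
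with $L(h^m)=0$. Since a zero is a minimum,
\begin{equation}\label{E:crit}
L(h^m)=0\implies L(h^{m-1}f)=0\quad\text{for all } f\in F_u.
\end{equation}
For $g\in F_d$, define $L_g\in W_{u-d}^*$ by $L_g(f)=L(g^mf)$. Then $L_g=0$ if
and only if all non-zero forms in $gF_{u-d}$ are zeros of $L$. We call $L$ {\it
primitive} if $L_g\neq0$ for every non-zero form $g$ of degree less than $u$,
constants included. If some point of $\rr\pp^1$ is a root of no zero of $L$, then
$L$ is primitive.

\begin{theorem}\label{T:zeros}
Suppose $0\ne L\in W_u^*$.

\noindent (i) If $L$ is primitive, it has finitely many zeros up to scalars. Each
has $u$ distinct real roots, and any two non-proportional zeros strictly interlace.

\noindent (ii) Otherwise, the zeros of $L$ are the non-zero multiples of a single
form $g$ of degree $d$, $1\le d<u$, which has $d$ distinct real roots.
\end{theorem}

We need two lemmas.

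\begin{lemma}\label{L:quad}
Suppose $gq$ is a zero of $L\in W_u^*$, where $q\in F_2$. If $q$ is definite,
then $L_g=0$. If $q=\pm\ell^2$, then $L_{g\ell}=0$.
\end{lemma}
\begin{proof}
Replacing $L$ by $L_g$, assume $u=2$ and $g=1$. The form $(x^2+y^2)^m$ is a
positive multiple of $\int_0^{2\pi}(x\cos\theta+y\sin\theta)^{2m}d\theta$. If $L$
kills it, then $L$ kills all $2m$-th powers of linear forms, so $L=0$.

Suppose $q=y^2$ and $L\ne0$. Dehomogenize, and let $j>0$ be least with
$L(x^j)\ne0$. With $R(s)=(s^2-1)^m$, we have
\[
0\le L(R(s+\ep x))=\ep^jR^{(j)}(s)L(x^j)/j!+O(\ep^{j+1}).
\]
If $j<2m$, then Rolle's Theorem shows that $R^{(j)}$ has a simple root in
$(-1,1)$, a contradiction. Thus $j=2m$, and $L_y=0$.
\end{proof}

If $g=\prod_{j=1}^d(x-a_j)$ and $\tilde g=\prod_{j=1}^d(x-b_j)$, write
$g\prec\tilde g$ when $a_1<b_1<a_2<\dots<a_d<b_d$.

\begin{lemma}\label{L:sweep}
If $g\prec\tilde g$ and $L\in W_d^*$ is primitive, then
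\[
L\bigl((x-a_1)g^m-(x-b_d)\tilde g^m\bigr)>0.
\]
\end{lemma}
\begin{proof}
Let $f_j=\prod_{i<j}(x-b_i)\prod_{i>j}(x-a_i)$. Since
$(x-b_j)f_j=(x-a_{j+1})f_{j+1}$, the expression
\[
(m+1)\sum_{j=1}^d\int_{a_j}^{b_j}\bigl((x-t)f_j\bigr)^mdt
+\sum_{j=1}^{d-1}(a_{j+1}-b_j)\bigl((x-b_j)f_j\bigr)^m
\]
telescopes to $(x-a_1)g^m-(x-b_d)\tilde g^m$. The functional $L$ is non-negative
on every term, and positive on the integrals because $L_{f_j}\ne0$.
\end{proof}

Throughout the paper, $s(h)$ is the sum of the roots of a monic polynomial $h$,
and $[x^j]f$ is the coefficient of $x^j$ in $f$.

\begin{proof}[Proof of Theorem \ref{T:zeros}]
The case $u=1$ is clear. Let $u\ge2$ and assume the theorem for $u-1$. We first
observe:

\smallskip\noindent $(*)$ {\it If $\ell$ is linear and $L_\ell$ is primitive,
then up to scalars at most one zero of $L$ has $\ell$ as a simple factor.}

\smallskip\noindent
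Indeed, take $\ell=y$. Two such zeros dehomogenize to monic polynomials of degree
$u-1$ which are zeros of $L_y$, so by induction we may call them $g\prec\tilde g$.
By \eqref{E:crit}, $L$ kills the polynomial in Lemma \ref{L:sweep}, which is
impossible.

Suppose $L$ is primitive; then so is each $L_\ell$. By Lemma \ref{L:quad}, each
zero has $u$ distinct real roots, and by $(*)$, non-proportional zeros are
coprime. If there were infinitely many, then, being a semialgebraic set, they
would contain in suitable coordinates an analytic arc $h=\prod(x-a_j(\tau))$. No
$a_j$ is constant, so on a subarc $h$ and $\dot h=\partial h/\partial\tau$ are
coprime, and $hF_e+\dot hF_e=F_{e+u}$ for $e\ge u$. If $1\le j<m$ and $L$ kills
the multiples of $h^j$ along the arc, then by differentiation it kills those of
$h^{j-1}\dot h$, hence those of $h^{j-1}$. Starting from \eqref{E:crit}, we reach
$L=0$. So there are finitely many zeros.

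We turn to interlacing. For $z\in\rr\pp^1$, let $M(z)$ be the set of
$g\in F_{u-1}$, up to scalars, which minimize
\[
\Psi(z,g):=\frac{L((x-z)^mg^m)}{g(z)^m}.
\]
This set does not depend on the choice of coordinate. No zero of $L$ has a double
root, so the numerator is positive when $g(z)=0$. Hence $M(z)$ is non-empty and
$M$ has a closed graph. We shall show that the roots of $g\in M(z)$ move
forward around the circle with $z$.

First consider a fixed point, say $z=0$. Use the orientation-preserving
coordinate $w=-1/x$, and take $g=\prod_j(w-w_j)$ monic in $w$. Then
\begin{equation}\label{E:psi}
\Psi(z,g)=\frac{L((1+zw)^mg^m)}{\prod_j(1+zw_j)^m}.
\end{equation}
Let $\psi\ge0$ be the minimum at $z=0$. The elements of $M(0)$ are the zeros of
$L^\flat=L-\psi[w^{m(u-1)}]\in W_{u-1}^*$, which is primitive because none of its
zeros vanishes at $w=\infty$. By induction, $M(0)$ is finite and totally ordered
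by $\prec$. If $g\prec\tilde g$ in $M(0)$, then Lemma \ref{L:sweep} gives
\[
0<L^\flat\bigl(w(g^m-\tilde g^m)\bigr)
=L(wg^m)-L(w\tilde g^m)-m\psi\,(s(\tilde g)-s(g)).
\]
By \eqref{E:psi}, $\Psi_z(0,g)=m(L(wg^m)-\psi s(g))$ on $M(0)$, and this is
therefore strictly decreasing along $\prec$. If $g_z\in M(z)$ and $g\in M(0)$,
then
\[
\Psi(z,g_z)-\Psi(0,g_z)\le\Psi(z,g)-\Psi(0,g).
\]
Divide by $z$ and let $z\to0$. It follows that every limit of minimizers from the
right is the last element of $M(0)$, and every limit from the left is the first.

By semialgebraicity, away from finitely many $z$ the set $M(z)$ consists of
analytic branches, and by the last paragraph there is only one branch. Let its
roots be $a_j(z)$, in a coordinate where they and $z$ are finite. Regard $\Psi$
as a function of $z$ and the $a_j$, and put
\[
\langle f\rangle=\frac{L((x-z)^mg^mf)}{g(z)^m},\qquad
\phi_j=\frac{x-z}{x-a_j}=1-\frac{z-a_j}{x-a_j}.
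\]
At a minimizer, $\Psi_{a_j}=m\langle\phi_j\rangle/(z-a_j)=0$. For $i\ne j$, the
product $\phi_i\phi_j$ is a linear combination of $\phi_i$ and $\phi_j$, so
$\Psi_{a_ia_j}=0$. Also,
\[
\Psi_{za_j}=-\frac{m(m+1)}{z-a_j}\Bigl\langle\frac1{x-a_j}\Bigr\rangle
=-\frac{m(m+1)\Psi}{(z-a_j)^2}.
\]
Differentiating $\Psi_{a_j}=0$ along the branch gives
$\Psi_{a_ja_j}a_j'=m(m+1)\Psi/(z-a_j)^2$. Now $\Psi_{a_ja_j}\ge0$, and $\Psi>0$
except at the finitely many roots of zeros of $L$. Hence $a_j$ is increasing.

Lift to the universal cover of the circle, and let $\nu(z,g)$ be the first root
of $g$ after $z$. We have proved that $\nu(z,g)\le\nu(\tilde z,\tilde g)$
whenever $z<\tilde z$, $g\in M(z)$ and $\tilde g\in M(\tilde z)$. If $h$ is a
zero of $L$ and $h(z)=0$, then $h/(x-z)\in M(z)$. Thus the lifted roots $(a_i)$
and $(b_j)$ of two non-proportional zeros satisfy
$a_i<b_j\implies a_{i+1}<b_{j+1}$, and symmetrically. This says that they
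alternate, and proves (i).

For (ii), choose $g\neq0$ of least degree $d$ with $L_g=0$. Suppose $g=fq$ with
$q$ a definite quadratic or $\pm\ell^2$. Lemma \ref{L:quad}, applied to all the
multiples of $g$, gives $L_f=0$ or $L_{f\ell}=0$, contrary to minimality. So $g$
has $d$ distinct real roots.

Suppose $h$ is a zero and $g\nmid h$. We may assume that $h$ has a simple real
linear factor $\ell\nmid g$. This is automatic if $h$ has $u$ distinct real
roots. Otherwise Lemma \ref{L:quad} gives a proper divisor $f$ of $h$ with
$L_f=0$, and we replace $h$ by $f$ times general linear forms. The forms in
$\ell gF_{u-d-1}$ are also zeros, so by $(*)$, $L_\ell$ is not primitive. By
induction, its zeros are the multiples of some $f$ of degree less than $u-1$
(with $f=1$ if $L_\ell=0$). Then $f$ divides both $g$ and $h$, so it is a proper
divisor of $g$. Since $L_{f\ell}=0$, minimality forces $g=f\ell'$ with $\ell'$
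linear. But $\ell^m$ and $\ell'^m$ generate all forms of degree $\ge2m$, so
$L_f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:faces}]
A proper face is a face of $W_u\cap\ker L$ for some $0\neq L\in W_u^*$, so (i)
follows from Theorem \ref{T:zeros} by induction on $u$. In particular, extremal
elements are powers of real-rooted forms. Conversely, if $h$ is real-rooted and
$h^m=\sum h_j^m$, then $h$ divides each $h_j$. This proves (ii).

For (iii), note that $y^mp\in\partial W_{u+1}$. This boundary has local dimension
$mu+m$ everywhere. Its elements with a real root are divisible by some $\ell^m$,
so they form a set of dimension at most $mu+2$. Hence $y^mp$ is a limit of
positive definite boundary points. By Theorem \ref{T:zeros}, each of these is a
sum of powers of pairwise strictly interlacing forms, and we may use at most
$mu+m+1$ terms. The terms are bounded. Pass to a convergent subsequence and divide
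each limit by $y$.
\end{proof}

\section{Gluing and convergence}

From now on we work with polynomials in one variable. A linear functional $L$ on
$\rr[x]$ is {\it coercive in degree $u$} if $L(h^m)>0$ whenever $h\neq0$ and
$\deg h<u$. This is an open condition. A {\it system of degree $u\ge1$} is such a
functional which is also non-negative on $W_u$. Let $Z(L)$ be its set of monic
zeros. The {\it tilt} of $h\in Z(L)$ is
\[
t(h):=L(xh^m).
\]
A system is primitive. By Theorem \ref{T:zeros} and Lemma \ref{L:sweep},
\begin{equation}\label{E:distinct}
Z(L)\text{ is finite, and its elements have distinct tilts.}
\end{equation}

Fix $k\ge1$, distinct reals $z_1,\dots,z_n$, systems $\La_i$ of degree $u_i$ with
$Z(\La_i)\ne\emptyset$, and arbitrary functionals $L_0,E_1,\dots,E_n$. Only their
values in bounded degree matter. By Lagrange interpolation, we regard them all as
signed measures on a fixed finite set of nodes, which avoids $0$ and the $z_i$.
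Put $D=\prod(x-z_i)^{u_i}$ and $u=k+\sum u_i$. For small $\ep>0$, define
\begin{equation}\label{E:glue}
\begin{gathered}
\cL^0(\phi)=\int\phi\,dL_0,\qquad
\cL^i(\phi)=\int\xi^{mu_i}\phi(z_i+\ep\xi)\,d(\ep^{-1}\La_i+E_i)(\xi),\\
L^\ep(f)=\sum_{i=0}^n\cL^i(f/D^m).
\end{gathered}
\end{equation}
The behavior of $L^\ep$ is governed by a {\it model}, consisting of one
functional for each $\si=(\si_i)\in\prod Z(\La_i)$:
\[
L_\si=L_0+\sum_{i=1}^nL_\si^i,\qquad
L_\si^i(\phi)=E_i(\si_i^m)\phi(z_i)+t(\si_i)\phi'(z_i).
\]

\begin{lemma}\label{L:limit}
Suppose every $L_\si$ is coercive in degree $k$. Then $L^\ep$ is coercive in
degree $u$ for small $\ep$. Let $\la\in\rr$, and let $h_\ep$ minimize
$L^\ep(h^m)-\la(s(h)-s(D))$ over monic $h$ of degree $u$. As $\ep\to0$, the
minimum tends to the minimum of $L_\si(H^m)-\la s(H)$ over all $\si$ and all
monic $H$ of degree $k$. Every sequence $\ep\to0$ has a subsequence along which,
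for some minimizing $(\si,H)$:

\noindent (a) $h_\ep/D\to H$, locally uniformly on ${\mathbf C}\setminus\{z_1,\dots,z_n\}$;

\noindent (b) $\xi^{u_i}(h_\ep/D)(z_i+\ep\xi)\to H(z_i)\si_i(\xi)$, locally uniformly;

\noindent (c) $\cL^i(\phi_\ep(h_\ep/D)^m)\to L^i_\si(\phi H^m)$ for $i\geq1$,
whenever $\phi_\ep\to\phi$ as holomorphic functions on a neighborhood of $z_i$.

The same holds if $\la$, $L_0$ and the $E_i$ vary with $\ep$ and converge.
\end{lemma}
\begin{proof}
Write $h\in F_u$ in partial fractions:
\[
\frac hD=H+\sum_iR_i\Bigl(\frac{x-z_i}\ep\Bigr).
\]
Here $H\in F_k$, and $R_i(\xi)$ is a combination of $\xi^{-1},\dots,\xi^{-u_i}$.
We use $(H,R)$ as linear coordinates for $h$. Note that $h$ is monic of degree
$u$ exactly when $H$ is monic of degree $k$, and then $s(h)-s(D)=s(H)$.

Let $c_i$ be the value at $z_i$ of the sum above with its $i$-th principal part
removed, and let $q_i=\xi^{u_i}(c_i+R_i)\in F_{u_i}$. For bounded $(H,R)$, we have
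$c_i=H(z_i)+O(\ep)$ and
\begin{equation}\label{E:local}
\xi^{u_i}(h/D)(z_i+\ep\xi)=q_i(\xi)+\ep H'(z_i)\xi^{u_i+1}+O(\ep^2).
\end{equation}
Thus, up to $O(\ep)$, $L^\ep(h^m)$ equals
\[
L_0(H^m)+\sum_i\Bigl(\ep^{-1}\La_i(q_i^m)+E_i(q_i^m)
+mH'(z_i)\La_i(\xi^{u_i+1}q_i^{m-1})\Bigr).
\]
Suppose $(H,R)$ converges and $L^\ep(h^m)$ is bounded above. Then
$\La_i(q_i^m)\to0$, so $q_i\to H(z_i)\si_i$ for some $\si_i\in Z(\La_i)$. By
\eqref{E:crit}, $\La_i(\xi^{u_i+1}\si_i^{m-1})=t(\si_i)$. Therefore
\begin{equation}\label{E:energy}
L^\ep(h^m)=L_\si(H^m)+\sum_i\ep^{-1}\La_i(q_i^m)+o(1),
\end{equation}
and the terms in the sum are non-negative. Conversely, given $(\si,H)$, take
$R_i=H(z_i)(\xi^{-u_i}\si_i-1)$. Then $q_i=H(z_i)\si_i+O(\ep)$, so
$\La_i(q_i^m)=O(\ep^2)$ and $L^\ep(h^m)\to L_\si(H^m)$.

There is no sequence with $\|(H,R)\|=1$, $[x^k]H\to0$ and
$\limsup L^\ep(h^m)\le0$. For along a subsequence, \eqref{E:energy} and
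coercivity would give $H\to0$, and then $q_i\to0$ and $R_i\to0$. This proves that
$L^\ep$ is coercive and, by homogeneity, that the minimizers have bounded
coordinates. Comparing \eqref{E:energy} with the converse construction, we see
that the minima converge, that each limit $(\si,H)$ is minimizing, and that
$\ep^{-1}\La_i(q_i^m)\to0$. Now (a) is clear, and (b) and (c) follow from
\eqref{E:local}. All estimates are uniform for bounded $\la,L_0,E_i$.
\end{proof}

To iterate this construction, we keep track of the following data.

\begin{definition}
A {\it pattern} is a non-empty finite set $\Pi$ of pairs $(w,t)\in V\times\rr$,
where $V$ is a finite-dimensional real vector space. Its {\it rank} is the
dimension of the span of the $w$'s. It is {\it $u$-realizable} if, for every
$\eta>0$, there are a system $L$ of degree $u$ and a linear map $\Ga:F_{mu}\to V$
such that $\{(\Ga(h^m),t(h)):h\in Z(L)\}$ is within Hausdorff distance $\eta$ of
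$\Pi$.
\end{definition}

Realizability is preserved by limits and by linear maps of $V$. It is also
preserved by $t\mapsto\al t+\be$, $\al\ne0$, since we may scale $L$, replace $x$
by $-x$, and change $L(x^{mu+1})$.

\begin{lemma}\label{L:rank}
If a pattern of rank $N$ is $u$-realizable, then $P_m(u)\ge N$.
\end{lemma}
\begin{proof}
For small $\eta$, the finitely many $h^m$, $h\in Z(L)$, span a space of dimension
at least $N$. A general positive combination $p$ of them is not in the span of
any $N-1$ of them. Since $L(p)=0$, every representation of $p$ uses only zeros of
$L$.
\end{proof}

\begin{proposition}\label{P:glue}
For $1\le i\le n$, let $\Pi_i\subset V_i\times\rr$ be $u_i$-realizable, let
$e_i\in V_i^*$, and let $z_i\in\rr$; the $z_i$ need not be distinct. Let $L_0$ be
a functional. Suppose that for every $\si=((w_i,t_i))\in\prod\Pi_i$,
\[
L_\si(f):=L_0(f)+\sum_i\bigl(e_i(w_i)f(z_i)+t_if'(z_i)\bigr)
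\]
is a system of degree $k$, and that $\cZ=\{(\si,H):H\in Z(L_\si)\}$ is non-empty.
Put $u=k+\sum u_i$ and
\[
w(\si,H)=(H^m,H(z_1)^mw_1,\dots,H(z_n)^mw_n).
\]
Then there is $\cZ'\subseteq\cZ$ such that $w(\cZ')$ and $w(\cZ)$ have the same
span, and:

\noindent (i) $\{(w(\si,H),L_\si(xH^m)):(\si,H)\in\cZ'\}$ is $u$-realizable.

\noindent (ii) If $n=1$, $z_1=0$ and $H(0)\ne0$ on $\cZ$, then
$\{(w(\si,H)/H(0)^m,t_1):(\si,H)\in\cZ'\}$ is $u$-realizable.
\end{proposition}
\begin{proof}
Choose realizations $(\La_i,\Ga_i)$ with accuracy $\eta$, move the $z_i$ by at
most $\eta$ to make them distinct, put $E_i=e_i\circ\Ga_i$, and form $L^\ep$.
Limits below are iterated along subsequences: first $\ep\to0$, then $\eta\to0$.
The first limit is described by Lemma \ref{L:limit}. In the second, the
functionals of the model converge to the $L_\si$, and by coercivity their minima
converge and their minimizers accumulate at minimizers.

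Fix an inner product on $V=F_{mk}\oplus V_1\oplus\dots\oplus V_n$. Adding
$\langle\theta,w(\si,H)\rangle$ to $L_\si(H^m)$ amounts to changing $L_0$ and the
$e_i$ linearly in $\theta\in V$. This changes $L^\ep$ on $F_{mu}$ to
$L^\ep+\langle\theta,\Ga(\cdot)\rangle$, for a linear map $\Ga:F_{mu}\to V$
depending on $\eta$ and $\ep$. Let $\mu(\theta)$ be the minimum of the new
functional on the $h^m$, with $h$ monic of degree $u$. On a small fixed ball,
$\mu$ converges uniformly to
\[
\mu_0(\theta)=\min_{\si,H}\bigl(L_\si(H^m)+\langle\theta,w(\si,H)\rangle\bigr),
\]
and by (a) and (b), $\Ga(h^m)\to w(\si,H)$ along minimizers.

Let $\Theta$ be the linear space parallel to the affine hull of $w(\cZ)$; this
hull misses the origin, because each $H$ is monic. Choose $p$ in the relative
interior of the convex hull of $w(\cZ)$, and in the convex hull of no subset with
smaller span. Then $\mu_0(0)=0$, and
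$\mu_0(\theta)-\langle\theta,p\rangle\le-c\|\theta\|$ on $\Theta$ for some $c>0$.
Hence the concave function $\mu(\theta)-\langle\theta,p\rangle$ has a local
maximum $\theta_*\in\Theta$ with $\theta_*\to0$.

By Danskin's Theorem \cite{D}, the superdifferential of the minimum of a compact
family of affine functions is the convex hull of the gradients of those attaining
the minimum. So, after orthogonal projection to $\Theta$, the point $p$ is in the
convex hull of the $\Ga(h^m)$, where $h$ runs over the minimizers at $\theta_*$.
These minimizers are the zeros of the system $L$ obtained from the functional at
$\theta_*$ by subtracting $\mu(\theta_*)[x^{mu}]$. Their limits form a subset
$\cZ'$ of $\cZ$, and $p$ lies in the convex hull of $w(\cZ')$. Thus $w(\cZ')$ has
full span. Since $\mu(\theta_*)\to0$ and $s(h)$ is bounded, (a) and (c) with
$\phi=x$ show that $t(h)\to L_\si(xH^m)$. This proves (i).

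For (ii), we use the same $L$, but move the point $\ep\zeta$ to infinity by
$\tilde x=1/(\ep\zeta-x)$. Here $\zeta$ is a large number, chosen after $\eta$
and before $\ep$. If $h\in Z(L)$, then by (b),
\begin{equation}\label{E:zeta}
(h/D)(\ep\zeta)\to H(0)\zeta^{-u_1}\si_1(\zeta)=H(0)(1+O(1/\zeta)),
\end{equation}
with $\si_1\in Z(\La_1)$. So no zero of $L$ vanishes at $\ep\zeta$, and $L$ is a
system in the new coordinate, with monic zeros $h/h(\ep\zeta)$. On $F_{mu}$, $L$
is a combination of point evaluations, one of them at $x=\infty$. Extend it to
higher degree in $\tilde x$ by the same evaluations. The new tilt is then
computed by inserting the factor $\tilde x$, which vanishes at $x=\infty$, into
each of them. By \eqref{E:glue} and \eqref{E:zeta}, the new tilt multiplied by
$\ep^2\zeta^2D(\ep\zeta)^m$ tends to
\[
(1+O(1/\zeta))\,\zeta^2\int\frac{\si_1(\xi)^m}{\zeta-\xi}\,d\La_1(\xi)
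=t(\si_1)+O(1/\zeta),
\]
where we used $\La_1(\si_1^m)=0$. Similarly, $D(\ep\zeta)^m\Ga$ takes
$(h/h(\ep\zeta))^m$ to a vector which tends to $w(\si,H)/H(0)^m$.
\end{proof}

\section{Tilts and corners}

Call a finite set $\cT\subset\rr$ {\it $u$-realizable} if the pattern
$\{(w_t,t):t\in\cT\}$ is, where the $w_t$ are linearly independent. We first show
that realizable sets can be spread far apart at little cost in degree.

Let $\widehat L(b)=L((x-b)^m)$; this can be any polynomial of degree at most $m$.
Then $L$ is a system of degree one if and only if $\widehat L\ge0$ and
$\deg\widehat L=m$. If $\widehat L(b)=0$, then
\begin{equation}\label{E:tilt1}
t(x-b)=L((x-b)^{m+1})=L(x^{m+1})-(m+1)\int_0^b\widehat L.
\end{equation}
Taking $\widehat L=(b^2-1)^2(b^2+1)^{v-2}$, we see that every two-element set is
1-realizable.

In the next two lemmas, we apply Prop.~\ref{P:glue}(i) with $k=1$ and all
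$z_i=0$. In this case $L_\si(x^{m+1})$ does not depend on $\si$, and
\begin{equation}\label{E:one}
\begin{gathered}
\widehat L_\si(b)=Q(b)-Tb^{m-1}+eb^m,\\
T=T_0+m\sum t_i,\qquad e=e_0+\sum e_i(w_i),
\end{gathered}
\end{equation}
where $Q\in F_{m-2}$, $T_0$ and $e_0$ are ours to choose.

\begin{lemma}\label{L:simple}
If a pattern of rank $N$ is $u$-realizable, then some set with at least $N$
elements is $(u+1)$-realizable.
\end{lemma}
\begin{proof}
There is a system $L$ of degree $u$ for which $\{(h^m,t(h)):h\in Z(L)\}$ has rank
at least $N$. Use this pattern, with $V$ the span of the $h^m$. Take $Q=1$ and
$T_0$ large, so that each $T_h=T_0+mt(h)$ is positive. The polynomial
\eqref{E:one} is non-negative if and only if
$e\ge\varphi(T):=(m-1)(T/m)^{m/(m-1)}$. It has a real root only in the case of
equality, and then its only real root is $b=(T/m)^{-1/(m-1)}$.

By \eqref{E:distinct}, the $\varphi(T_h)$ have distinct branch points as functions
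of $T_0$, so they are linearly independent functions. Choose $T_0$ so that their
values satisfy none of the finitely many minimal linear relations among the
$h^m$. Let $e_0=0$, and let $e_1$ be a vertex of the non-empty pointed polyhedron
\[
\{e\in V^*:e(h^m)\ge\varphi(T_h)\text{ for all }h\in Z(L)\}.
\]
The $h^m$ for which equality holds span $V$, and they are independent by the
choice of $T_0$. Thus the vectors $w(\si,H)$ are independent, and there are
$\dim V$ of them. By scaling, the integral in \eqref{E:tilt1} is a fixed positive
multiple of $T_h^{-1/(m-1)}$, so the new tilts are distinct.
\end{proof}

\begin{lemma}\label{L:concat}
Suppose $\cT_i\subset(0,\infty)$ is $u_i$-realizable for $1\le i\le n$, and
$\max\cT_i=\min\cT_{i+1}$. Then $\{T^{1-m}:T\in\bigcup\cT_i\}$ is
$(1+\sum u_i)$-realizable.
\end{lemma}
\begin{proof}
Let $S_i=\min\cT_i$ and $T_0=S_1$. Rescale the $i$-th pattern so that $d_i=mt_i$
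runs over $\cT_i-S_i$. Take $Q=\omega+b^{m-2}$ with $\omega>0$. The function
\[
\varphi(T)=\max_{y\in\rr}\,(Ty-y^2-\omega y^m)
\]
is strictly convex, and positive for $T>0$. Putting $y=1/b$, we see that
\eqref{E:one} is non-negative if and only if $e\ge\varphi(T)$, with exactly one
real root in the case of equality and none otherwise. Choose $e_0=\varphi(S_1)$
and $e_i(w_i)=\varphi(S_i+d_i)-\varphi(S_i)$.

Since $S_i':=S_1+d_1+\dots+d_{i-1}\le S_i$, convexity gives
\[
\varphi(T)=\varphi(S_1)+\sum_i\bigl(\varphi(S_i'+d_i)-\varphi(S_i')\bigr)\le e.
\]
Equality holds exactly when each non-zero $d_i$ is preceded only by $d_l$'s
taking their largest values. There is one such $\si$ for each
$T\in\bigcup\cT_i$. The vectors $w(\si,H)$ are independent, because when they are
listed by increasing $T$, each involves a new basis vector of some $V_i$. Apply
Prop.~\ref{P:glue}(i), map these vectors to a fixed basis, and let $\omega\to0$.
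Then $\widehat L_\si\to b^{m-2}(1-Tb/2)^2$, the root tends to $2/T$, and the
integral in \eqref{E:tilt1} tends to a fixed positive multiple of $T^{1-m}$.
\end{proof}

\begin{corollary}\label{C:sets}
\

\noindent (i) Every finite set with at least two elements is realizable in some
degree.

\noindent (ii) Suppose a set with $N\ge2$ elements is $u$-realizable, and $R>1$.
Then there exists $J$ such that, for every $n\geq1$, some set of $n(N-1)+1$
positive numbers with consecutive ratios at least $R$ is $(nu+J)$-realizable.
\end{corollary}
\begin{proof}
For (i), translate the set into $(0,\infty)$ and apply Lemma \ref{L:concat} to
suitable two-element sets. For (ii), let $\cT_i$ be the increasing affine image
of the given set with endpoints $2^{i-1}$ and $2^i$. The consecutive ratios in
$\bigcup\cT_i$ are at least some $q>1$ which does not depend on $n$. Apply Lemma
\ref{L:concat}, and then apply it $J-1$ more times to the single resulting set.
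The ratios become at least $q^{(m-1)^J}$.
\end{proof}

Suppose now that $L$ is coercive in degree $k\ge1$. For each {\it slope}
$\la\in\rr$, let $\mathcal M(\la)$ be the set of monic $h$ of degree $k$ which
minimize $L(h^m)-\la s(h)$. A {\it corner} is a slope with more than one
minimizer. Define
\begin{equation}
r(L):=\dim\operatorname{span}\{h^m-\tilde h^m: h,\tilde h\in\mathcal M(\la),\
\la\in\rr\}\le mk.
\end{equation}
Different corners give different faces of $W_k$. The next result collects all of
them in one face, as many times as we like, at a single fixed cost.

\begin{proposition}\label{P:copies}
If $L$ is coercive in degree $k$, then there exists $u_0$ such that, for every
$n$, a pattern of rank at least $nr(L)$ is $(u_0+nk)$-realizable.
\end{proposition}
\begin{proof}
Choose a finite set $Y$ of at least two slopes which suffices to attain $r(L)$.
Let $\mu(\la)$ be the minimum at slope $\la$. Then
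$L-\mu(\la)[x^{mk}]+\frac\la m[x^{mk-1}]$ is a system of degree $k$, with zero
set $\mathcal M(\la)$. After a translation, none of the finitely many zeros for
$\la\in Y$ vanishes at $0$. Reverse the order of coefficients in $F_{mk}$. We
obtain systems
\[
f\mapsto L_0(f)-\mu(\la)f(0)+\tfrac\la mf'(0),\qquad\la\in Y,
\]
whose zeros $H$ satisfy $H(0)\neq 0$; the $H/H(0)$ are the reversals of the
elements of $\mathcal M(\la)$.

Call a pattern {\it suitable} if its set of tilts is $\frac1mY$, and some linear
map $V\to\rr^Y$ takes $w$ to the basis vector indexed by $mt$, for each of its
elements $(w,t)$. By Corollary \ref{C:sets}(i), a suitable pattern is realizable
in some degree $u_0$. Given a suitable pattern, there is $e_1\in V^*$ with
$e_1(w)=-\mu(mt)$, so Prop.~\ref{P:glue}(ii) applies. The new pattern spans the
same space as all the vectors
\[
(H^m/H(0)^m,\ w),\qquad ((w,t),H)\in\cZ.
\]
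The projection of this space to $V$ is onto the old span, and its kernel contains
the reversals of the differences which define $r(L)$. So the new pattern is
suitable, its rank is larger by at least $r(L)$, and its degree is larger by $k$.
Repeat this $n$ times.
\end{proof}

\section{Functionals with many corners}

This section is devoted to the following result, in which each of the $M$ added
degrees contributes a full $m$ to $r(L)$. Let $C=(m+1)(v-1)$.

\begin{proposition}\label{P:corners}
There exists $R$, depending only on $m$, with this property. Suppose a set of $N$
positive numbers with consecutive ratios at least $R$ is $u$-realizable, and let
$M=\lfloor N/C\rfloor$. Then some $L$ is coercive in degree $u+1+M$ and satisfies
\[
r(L)\ge N+mM.
\]
\end{proposition}

We first add one root, which creates $2N-1$ corners. Only $N$ of them are needed
to recover the rank $N$. The others will detect $M$ further roots.

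We begin with a trinomial $G(b)=b^2-Ab^{m-1}+Bb^m$. The condition that $G$ have a
common tangent at $\be$ and at $1$ is a pair of linear equations for $(A,B)$. At
$\be=0$, it has the unique solution $(m-2,m-3)$, and by the arithmetic-geometric
inequality, $G$ is then $b^2(b-1)^2$ times a positive polynomial. Fix a small
$\be>0$. By continuity, $A>B>0$ and
\begin{equation}\label{E:G}
G(b)-c_1b+c_0=(b-\be)^2(b-1)^2\cdot(\text{a positive polynomial}),
\end{equation}
where $c_0>0$ and $0<c_1=G'(\be)<1$. We also have, for some $0<\kappa\le1$,
\begin{equation}\label{E:G2}
G(b)\ge\kappa b^2,\qquad b^2-c_1b+c_0>0\qquad(b\in\rr).
\end{equation}
Indeed, $G(b)/b^2$ is positive for $b\le\be$ because $A\be^{m-3}<1$, and
\eqref{E:G} gives $G(b)\ge G(\be)$ for $b\ge\be$. The second inequality is clear
for $b\le0$ and $b\ge1$, and follows from $b^2>G(b)$ on $(0,1)$.

Scale the given set so that its elements are $t_j=\frac Am\rho_j^{3-m}$, with
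$0<\rho_1<\dots<\rho_N$. The ratios $\rho_{j+1}/\rho_j$ are large when $R$ is
large. Fix distinct negative numbers $z_1,\dots,z_M$, and a finitely supported
measure $L_0$ with $\widehat L_0=b^2$ and no node at $0$ or at any $z_i$. Put
\[
L_j(f)=L_0(f)+B\rho_j^{2-m}f(0)+t_jf'(0),\qquad
G_j(b):=\widehat L_j(b)=\rho_j^2G(b/\rho_j).
\]

\begin{lemma}\label{L:model}
Minimize $G_l(b)-\la b$ over all pairs $(l,b)$. There is a constant $C_1$,
depending only on $m$, such that for large $R$:

\noindent (i) At $\la_j=c_1\rho_j$, the minimizers are $(j,\be\rho_j)$ and
$(j,\rho_j)$.

\noindent (ii) If $b$ is slightly larger than $\rho_j$, then $(j,b)$ is the only
minimizer at $\la=G_j'(b)$.

\noindent (iii) If $j<N$, then at some $\la_j'\in(\la_j,\la_{j+1})$ there are
exactly two minimizers, $(j,x_j)$ and $(j+1,x_j')$, and
$\rho_j\le x_j<x_j'\le C_1\rho_j$.
\end{lemma}
\begin{proof}
For (i), we need $\omega^2G(b/\omega)>c_1b-c_0$ for all $b$, when
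$\omega=\rho_l/\rho_j$ is large or small. By \eqref{E:G2}, only
$b\in[c_0/c_1,c_1/\kappa]$ need be considered. There the left side tends
uniformly to $b^2$ as $\omega\to\infty$, and to $\infty$ as $\omega\to0$. This
proves (i). A minimizing $b$ is non-decreasing in $\la$, and $G''(1)>0$, so (ii)
follows.

Choose $C_0>c_1$ with $\min_b(G(b)-C_0b)>-C_0^2/4$, which is possible since
$m>2$, and let $C_1=C_0/\kappa$. For $\la_j<\la\le C_0\rho_j$, each minimizer has
$\rho_j\le b\le C_1\rho_j$. We have $G_l(b)=b^2(1+\psi(b/\rho_l))$, where
$\psi(y)=By^{m-2}-Ay^{m-3}$ is negative and decreasing for small $y>0$, and
positive for large $y$. So on this range of $b$, $G_{j+1}<G_l$ for all
$l\ne j,j+1$. At $\la=C_0\rho_j$, the pair $(j+1,\la/2)$ gives a value below
$-\la^2/4$, so $l=j$ does not minimize. Near $\la_j$, only $l=j$ does. Hence at
some intermediate $\la_j'$, both $j$ and $j+1$ occur, and $\la_j'<\la_{j+1}$.

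Between two minimizers of $G_l(b)-\la b$ there are two roots of $G_l''$. By
Descartes' Rule, $G_l''$ has at most two positive roots, and they are accounted
for by the slope $\la_l$. So each of $j$ and $j+1$ occurs just once at $\la_j'$.
Finally, $G_j-G_{j+1}$ has a single positive root, which is simple, and at which
it passes from negative to positive. Hence $x_j\le x_j'$. Equality would make this
root double.
\end{proof}

For a function $\phi$ of $(l,b)$, define the differences
\[
O_j\phi=\phi(j,\rho_j)-\phi(j,\be\rho_j),\qquad
J_j\phi=\phi(j+1,x_j')-\phi(j,x_j),
\]
and let $\chi_j(l,b)=\delta_{jl}b^m$. The combination
\[
K_j:=J_j+\frac{(x_j/\rho_j)^m}{1-\be^m}O_j
-\frac{(x_j'/\rho_{j+1})^m}{1-\be^m}O_{j+1}
\]
kills every $\chi_l$.

\begin{lemma}\label{L:K}
Let $R$ be large and $z\ne0$. If $\psi(b)\in(b-z)^{m-2}F_2$ and $K_j\psi=0$ for
$m-1$ consecutive values of $j$, then $\psi=0$.
\end{lemma}
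\begin{proof}
We have $K_j1=K_jb^m=0$. For $1\le i<m$, Lemma \ref{L:model}(iii) shows that
$\rho_j^{-i}K_jb^i$ lies between two positive constants depending only on $m$,
since the term with $O_{j+1}$ contributes only $O(\rho_j/\rho_{j+1})$. So the
determinant of $(K_jb^i)$ is dominated by its diagonal term and is non-zero. Thus
$\psi=\al+\al'b^m$. It has a double root at $z\ne0$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:corners}]
{\it The construction.} Fix $a_1<\dots<a_v$ and let $g(a)=\prod_p(a-a_p)^2$. Let
$\La$ be a system of degree one with $\widehat\La=g$, normalized so that its
tilts are
\[
\tau_p=-(m+1)\int_{a_1}^{a_p}g,\qquad 0=\tau_1>\tau_2>\dots>\tau_v.
\]
To the pairs $(i,p)$, with $1\le i\le M$ and $2\le p\le v$, assign in
lexicographic order successive disjoint blocks $\{j_0,\dots,j_0+m\}$ of indices
in $\{1,\dots,N\}$. In each block, choose a {\it switching point} $b_{i,p}$
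slightly larger than $\rho_{j_0}$, as in Lemma \ref{L:model}(ii). At the end of
the proof we shall exclude finitely many values of each $b_{i,2}$. The $m-1$
operators $K_j$ with $j_0<j<j_0+m$ are said to {\it belong} to the block. They
involve only values of $b$ between $b_{i,p}$ and the next switching point.

Let $e_{i,1}=0$, and choose $e_{i,2},\dots,e_{i,v}$ successively so that
\begin{equation}\label{E:switch}
e_{i,p}+\frac{m\tau_p}{z_i-b}
\end{equation}
has the same value for the indices $p-1$ and $p$ at $b=b_{i,p}$. The function
$1/(z_i-b)$ increases for $b>0$. So the index $p_i$ which minimizes
\eqref{E:switch} starts at $1$, and passes from $p-1$ to $p$ at $b_{i,p}$. By
Hermite interpolation, choose $E_i$ with $\widehat E_i(a_p)=e_{i,p}$ and
$\widehat E_i'(a_p)=0$ for all $p$.

Now form $L^\ep$ as in \eqref{E:glue}, with $k=1$ and the given $L_0$. At $z_i$,
use $\eta\La$ and $\eta E_i$. At $0$, use a realization with accuracy $\eta$ of
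the pattern $\{(w_j,t_j)\}$, together with the functional $e\circ\Ga$, where
$e(w_j)=B\rho_j^{2-m}$. For small $\eta$, and then small $\ep$, $L^\ep$ is
coercive in degree $u+1+M$. A minimizer of its model has $H=x-b$, and carries
labels $j$ and $p_1,\dots,p_M$, which record the zeros $\si_i$ that it uses. The
label $p_i$ minimizes \eqref{E:switch}. As $\eta\to0$, $(j,b)$ approaches a
minimizer in Lemma \ref{L:model}.

{\it The corners.} We single out some {\it marked pairs} of labelled points.
First, there are the two minimizers at each $\la_j$ and $\la_j'$, with the labels
$p_i$ dictated by $b$. Second, there is each switching point $(j_0,b_{i,p})$,
taken once with $p_i=p-1$ and once with $p_i=p$. Each marked pair has a slope
$\la_*$, and $\la_*=G_j'(b)$ at both of its points.

Fix a small $\delta>0$. If $\eta$ is small and $|\la-\la_*|\le\delta$, then each
minimizer of the model has the same labels as one point of the pair, and nearly
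the same $b$. At $\la_*-\delta$, only the first kind occurs, and at
$\la_*+\delta$, only the second. By Lemma \ref{L:limit}, the minimizers of
$L^\ep$ fall in the same way into two kinds, which are separated in the
coordinates $(H,R)$. The slopes at which a given kind occurs form a closed set, so
both kinds occur at some common slope. Choose one minimizer of each kind there.

Let $\ep\to0$ along a subsequence, and then let $\eta\to0$, with $\delta\to0$
slowly. Call a function $\phi$ on the marked points {\it observable} if there are
linear functionals $\Phi$, depending on $\eta$ and $\ep$, such that for each
marked pair, the difference of $\Phi(h^m)$ at the two chosen minimizers tends to
the difference of $\phi$. Rank is lower semicontinuous. It therefore suffices to
find $N+mM$ observable functions, no non-trivial combination of which has
difference zero on every marked pair.

{\it The observable functions.} The $\chi_j$ are observable, by Lemma
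\ref{L:limit}(b) at the point $0$. Fix $i$, write $z=z_i$, and put
\[
f_n(b)=\binom mn(z-b)^{m-n},\qquad
X(j,b)=L_j\Bigl(\frac{(x-b)^m}{x-z}\Bigr)+\frac{G_j'(b)}m.
\]
We claim that the following $m$ functions are observable:
\begin{equation}\label{E:obs}
\mathbf 1_{p_i=p}\,f_0,\quad\mathbf 1_{p_i=p}\,f_1\quad(2\le p\le v),\qquad
\tau_{p_i}f_2,\qquad(a_{p_i}-a_1)X.
\end{equation}

Keep $\eta$ fixed for now. Let $h$ be one of the chosen minimizers, at slope
$\la$, with $p_i=p$. By Lemma \ref{L:limit}(b), $h$ has a real root $z+\ep a$ with
$a\to a_p$. Write
\[
\frac hD=\Bigl(1-\frac{\ep a}{x-z}\Bigr)U(x),\qquad
U^m=\sum_n\tilde f_n\,(x-z)^n.
\]
Here $U$ is holomorphic on a fixed disc about $z$. By Lemma \ref{L:limit}(a) and
the maximum principle, $U\to x-b$ there, so $\tilde f_n\to f_n(b)$. Any finitely
supported measure $\Omega$ defines a linear functional $\Phi$, with
\begin{equation}\label{E:Phi}
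\Phi(h^m)=\int\xi^m(h/D)^m(z+\ep\xi)\,d\Omega(\xi)
=\sum_n\ep^n\tilde f_n\,\Omega_n(a),
\end{equation}
where $\Omega_n(a)=\Omega(\xi^n(\xi-a)^m)$. Define $Y$ by
$\Omega((\xi-a)^{m+2})=(m+1)(m+2)Y(a)$; it can be any polynomial of degree at
most $m+2$. Then
\begin{equation}\label{E:Y}
\begin{gathered}
\Omega_0=Y'',\qquad\Omega_1=aY''-(m+1)Y',\\
\Omega_2=a^2Y''-2(m+1)aY'+(m+1)(m+2)Y.
\end{gathered}
\end{equation}
In particular, $\Omega_{n+1}'=a\Omega_n'-m\Omega_n$ for $n=0,1$. So at $a_p$, the
measure $\Omega=\La$ has $\Omega_0'=\Omega_1'=0$ and $\Omega_2'=-m\tau_p$, while
$\Omega=E_i$ has $\Omega_0'=0$ and $\Omega_1'=-me_{i,p}$.

Since $h$ is a minimizer, the derivative of $L^\ep(h^m)-\la s(h)$ with respect to
$a$, with $U$ fixed, is zero. Expanding $\cL^i$ by \eqref{E:Phi}, we get
\[
\frac\eta\ep f_0\,g''(a_p)(a-a_p)(1+o(1))
=m\ep\Bigl(S+\frac\la m+\eta\tau_pf_2+\eta e_{i,p}f_1+o(1)\Bigr),
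\]
where
\[
S=\lim_{\ep\to0}\sum_{l\ne i}\cL^l\Bigl(\frac{(h/D)^m}{x-z-\ep a}\Bigr)
=\lim_{\ep\to0}\sum_{l\ne i}\cL^l\Bigl(\frac{(h/D)^m}{x-z}\Bigr).
\]
The sums are over all the other terms of $L^\ep$. The limits exist and agree by
Lemma \ref{L:limit}(a),(c), and the last sum is linear in $h^m$. Put
$\tilde X=S+\la/m$, with $\la$ now denoting the limiting slope. Then
\begin{equation}\label{E:shift}
\frac{a-a_p}{\ep^2}\to
\frac{m\,(\tilde X/\eta+\tau_pf_2+e_{i,p}f_1)}{f_0\,g''(a_p)}.
\end{equation}
The formula in Lemma \ref{L:limit}(c) also shows that $\tilde X\to X(j,b)$ as
$\eta\to0$.

We now make four choices of $Y$ in \eqref{E:Phi}. Prescribing the values
$Y''(a_q)$ gives $\mathbf 1_{p_i=p}f_0$ as the limit of $\Phi(h^m)$. Taking all
$Y''(a_q)=0$ and prescribing the $Y'(a_q)$ gives $\mathbf 1_{p_i=p}f_1$ as the
limit of $\ep^{-1}\Phi(h^m)$, because $a-a_p=O(\ep^2)$. Finally, let $Y'=\al g$
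and $Y(a_1)=0$, where $\al$ is a polynomial of degree at most one. By \eqref{E:Y}
and \eqref{E:shift},
\[
\ep^{-2}\Phi(h^m)\to m\al(a_p)\bigl(\tilde X/\eta+\tau_pf_2+e_{i,p}f_1\bigr)
+(m+1)(m+2)Y(a_p)f_2.
\]
For $\al=1$, this limit is $(mS+\la)/\eta+me_{i,p}f_1-2\tau_pf_2$. With $\eta$
still fixed, we can subtract the terms $mS/\eta$ and $me_{i,p}f_1$, which are
limits of linear functionals. The term $\la/\eta$ cancels in each pair. Hence
$\tau_{p_i}f_2$ is observable. For $\al=a-a_1$, multiply by $\eta/m$ and let
$\eta\to0$, to obtain $(a_{p_i}-a_1)X$. This proves the claim.

{\it Independence.} Suppose $\sum_jd_j\chi_j+\sum_i\phi_i$ has difference zero on
every marked pair, where $\phi_i$ is a combination of the functions \eqref{E:obs}
for the point $z_i$. We show by induction on $i$ that all the coefficients of
$\phi_i$ are zero.

The functions \eqref{E:obs} vanish where $p_i=1$. So for $l>i$, $\phi_l$ vanishes
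at the points which come from the blocks $(i,p)$. Also, the $\chi_j$ are killed by
each $K_l$ and by each switching pair. Hence $\phi_i$ itself is killed by the
switching pairs of the blocks $(i,p)$, and by the $K_j$ which belong to these
blocks. Where $p_i=p$, write
\[
\phi_i=\psi_p+c\,(a_p-a_1)X,\qquad\psi_p=\al_pf_0+\al_p'f_1+c'\tau_pf_2,
\qquad\psi_1=0.
\]

By Lemma \ref{L:K}, there is at most one $\psi^*\in(b-z)^{m-2}F_2$ such that
$\psi^*+X$ is killed by the $K_j$ belonging to the block $(i,2)$. It does not
depend on the switching points. If it exists, then the polynomial
$\psi^*(b)+X(j_0,b)$ is not zero. Indeed, $\psi^*$ has a double root at $z$, while
\[
\frac{\partial X}{\partial b}(j,z)=-mL_j((x-z)^{m-2})+\frac{G_j''(z)}m
=-\frac{G_j''(z)}{m(m-1)},
\]
and every term of $G_j''(z)$ is positive because $z<0$. We require that
$b_{i,2}$ not be a root of this polynomial.

If $c\ne0$, then $\psi^*$ exists and $\psi_2=c(a_2-a_1)\psi^*$. The switching pair
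at $b_{i,2}$ then gives $\psi^*(b_{i,2})+X(j_0,b_{i,2})=0$, which we have just
excluded. Thus $c=0$. Lemma \ref{L:K}, applied to each block $(i,p)$, now gives
$\psi_p=0$ for every $p$. Since $\tau_2\ne0$, all the coefficients of $\phi_i$
vanish. This completes the induction. Applying $O_j$, we finally get $d_j=0$.
\end{proof}

\section{$P_m(u)$: the asymptotic length}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\ga$ be the supremum of $r(L)/k$, over all $k\geq1$ and all $L$ which are
coercive in degree $k$. A system of degree one with two zeros shows that
$1\le\ga\le m$.

Suppose $0<\ga'<\ga$. By Prop.~\ref{P:copies} and Lemma \ref{L:simple}, some set
with $N_1$ elements is $u_1$-realizable, where $(N_1-1)/u_1>\ga'$. By Corollary
\ref{C:sets}(ii), the hypothesis of Prop.~\ref{P:corners} then holds for
arbitrarily large $N$, with $u\le N/\ga'$. Letting $N\to\infty$ in
$\ga\ge(N+mM)/(u+1+M)$, we find that
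\[
\ga\Bigl(\frac1{\ga'}+\frac1C\Bigr)\ge1+\frac mC.
\]
Now let $\ga'\to\ga$. This gives $\ga\ge m$, so $\ga=m$.

By Prop.~\ref{P:copies} and Lemma \ref{L:rank}, each $L$ which is coercive in
degree $k$ yields $P_m(u_0+nk)\ge nr(L)$ for all $n$. Since $p$ and $y^mp$ have
the same length, $P_m(u)$ is non-decreasing in $u$. Therefore
$\liminf P_m(u)/u\ge\ga=m$, and \eqref{E:cara} completes the proof.
\end{proof}

\end{document}
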